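# PhaseMax without Gaussian comparison: a short proof by order statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhifallah, Thrampoulidis and Lu determined the limiting error and the phase transition of PhaseMax using the convex Gaussian min-max theorem. We give a short, self-contained proof of their full result that uses no comparison inequality and no concentration of measure. The key is an identity valid in every dimension: for a Gaussian objective, the squared optimal value on a slice of the PhaseMax polytope is distributed as a weighted sum of squared order statistics. The theorem then follows from a law of large numbers, a count of tight constraints, and concavity in one variable.

## 1. Introduction

### The theorem

Let $a_1,a_2,\dots$ be independent $N(0,I_n)$ vectors. Let the signal $\xi$ and the anchor $c$ be unit vectors independent of the $a_i$, with $c\cdot\xi=\rho\in(0,1]$. PhaseMax returns the maximizer $\hat x$ of $c\cdot x$ over the polytope
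$$\mathcal P=\{x\in\mathbb R^n:\ |a_i\cdot x|\le|a_i\cdot\xi|\ \text{ for } 1\le i\le m\}.$$

Put $d=n-1$ and write $x=(s,w)\in\mathbb R\times\mathbb R^d$ and $r=|w|$. The values of $s,r$ at $\hat x$ are denoted $\hat s,\hat r$. After conditioning and rotating, we may assume that
$$\xi=(1,0),\qquad c=(\rho,\tau e),\qquad \tau=\sqrt{1-\rho^2},$$
where $e\in\mathbb R^d$ is a fixed unit vector. For $\alpha>2$, put $\beta=\pi/\alpha$ and define
$$R(s,\theta)=\sqrt{\cot^2\theta+1-s^2}-\cot\theta,\qquad r_\alpha(s)=R(s,\beta),$$
$$g_\alpha(s)=-1-s^2+\frac{2r_\alpha(s)}{\beta}+\frac{2s}{\beta}\arctan\frac{s}{r_\alpha(s)+\cot\beta},\qquad \Phi(s)=\rho s+\tau\sqrt{g_\alpha(s)}.$$

**Theorem 1** (Dhifallah, Thrampoulidis and Lu [1, Theorems 2 and 3]). *Fix $\rho\in(0,1]$, and let $n\to\infty$ with $m/n\to\alpha>2$. The function $\Phi$ has a unique maximizer $s^*$ on $[0,1]$. With $r^*=r_\alpha(s^*)$, we have in probability*
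$$\hat s\to s^*,\qquad \hat r\to r^*,\qquad c\cdot\hat x\to\Phi(s^*),$$
$$\mathrm{NMSE}_n:=\min_\pm|\hat x\pm\xi|^2\to(1-s^*)^2+(r^*)^2 .$$
*The last limit is zero if and only if*
$$\rho\ \ge\ \rho_c(\alpha):=\sqrt{1-\frac{\pi/\alpha}{\tan(\pi/\alpha)}}\,.$$

### Previous work

PhaseMax is due to Bahmani and Romberg [2] and to Goldstein and Studer [3]. These papers, and the elementary argument of Hand and Voroninski [4], prove recovery from $O(n)$ measurements with non-sharp constants. Dhifallah and Lu [5] predicted Theorem 1 by the replica method. It was announced in [6] and proved in [1].

The proof in [1] rests on Gordon's comparison inequality [7] and the convex Gaussian min-max theorem [8]. It bounds the primal variables, truncates the dual variables, and reduces an auxiliary min-max problem to three scalars. It then proves uniform convergence under a diverging penalty and solves the limiting problem. These steps occupy Propositions 3–5 and Lemmas 1, 3–6 and 10 of [1].

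I know of no other proof of Theorem 1. The closest sharp results also use Gaussian comparison. They are the analysis of complex PhaseMax by Salehi, Abbasi and Hassibi [9], and Stojnic's formula [10] for the limiting value of a Gaussian linear program, which corresponds to our limit (9).

### What is new

We replace the comparison method by the following exact law, which appears to be new. Write $h_K(u)=\max_{w\in K}u\cdot w$.

**Theorem 2.** *Let $m\ge d\ge1$ and $|s|<1$, and let $K=\{w\in\mathbb R^d:(s,w)\in\mathcal P\}$. Let $X\sim N(0,I_d)$, and let $\Theta_{(1)}<\dots<\Theta_{(m)}$ be the order statistics of $m$ independent uniform points $\Theta_i\in(0,\pi)$. Take $K$, $X$ and the $\Theta_i$ independent. Then*
$$h_K(X)^2\ \overset{\text{law}}{=}\ \sum_{k=1}^d X_k^2\,R(s,\Theta_{(k)})^2 .$$

This explains the formulas in Theorem 1. The function $g_\alpha(s)$ is the average of $R(s,\theta)^2$ over $0<\theta<\pi/\alpha$. The threshold comes from the average of $\tan^2\theta$ over the same interval.

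The complete proof of Theorem 1 is in Sections 2–5. It has no auxiliary min-max problem, no truncation and no a priori bound on $\mathcal P$. It quotes only textbook facts: basic linear programming, Markov's inequality, the Glivenko–Cantelli theorem, and the uniqueness theorems for moments, Laplace transforms and analytic functions. Section 6 adds that $\hat x=\xi$ exactly, with high probability, when $\rho>\rho_c$. The outer bound on $\mathcal P$ and the PhaseLamp guarantees in [1] are separate results, which we neither use nor reprove.

Two ideas are borrowed, and we prove both in the form needed.

- Lemma 3, and its use together with uniqueness of moments, come from the work of Campi and Garatti [11] on scenario optimization.
- The first half of the proof of Lemma 5 is the simplest case of the spherical Crofton formula [12, §6.5]. Kabluchko and Zaporozhets [13] earlier combined the conic Crofton formula with a Gaussian test point to study absorption by Gaussian polytopes. Their formulas are in terms of volumes of spherical simplices.

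Below, limits of random variables are in probability, and "w.h.p." means with probability tending to 1.

## 2. The violation probability is an angle

For a fixed point $x$, let $V(x)=\mathbb P(|a_1\cdot x|>|a_1\cdot\xi|)$. This event says that $a_1\cdot(\xi-x)$ and $a_1\cdot(\xi+x)$ have opposite signs. So for $x\ne\pm\xi$, the number $\theta=\pi V(x)$ is the angle between $\xi-x$ and $\xi+x$.

In a plane containing $\xi$ and $x$, these two vectors are $(1-s,-r)$ and $(1+s,r)$. Hence, for $r>0$, we have $0<\theta<\pi$ and
$$1-s^2-r^2=2r\cot\theta. \tag{1}$$
For $|s|<1$ we also have
$$\theta=\arctan\frac r{1-s}+\arctan\frac r{1+s}. \tag{2}$$
For such $s$, the map $r\mapsto\theta$ is an increasing homeomorphism from $[0,\infty)$ to $[0,\pi)$. By (1), its inverse is $R(s,\cdot)$. Rationalizing the definition of $R$ gives
$$R(s,\theta)=\frac{(1-s^2)\sin\theta}{\cos\theta+\sqrt{1-s^2\sin^2\theta}}, \tag{3}$$
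so $R$ is continuous on $[-1,1]\times[0,\pi/2)$.

We claim that
$$g_\alpha(s)=\frac1\beta\int_0^\beta R(s,\theta)^2\,d\theta\qquad(|s|\le1). \tag{4}$$
By continuity we may assume $|s|<1$. Put $r=r_\alpha(s)$ and $\theta_\pm=\arctan\frac r{1\pm s}$, so that $\theta_-+\theta_+=\beta$. Change variables by (2) and use $\int_0^r t^2\,d\arctan(t/b)=br-b^2\arctan(r/b)$. This gives
$$\int_0^\beta R(s,\theta)^2d\theta=2r-(1-s)^2\theta_--(1+s)^2\theta_+=2r-(1+s^2)\beta+2s(\theta_--\theta_+).$$
By (1),
$$\tan(\theta_--\theta_+)=\frac{2rs}{1-s^2+r^2}=\frac s{r+\cot\beta},$$
and (4) follows.

## 3. Counting tight constraints

Let $M$ be either $\mathbb R^n$ or a hyperplane $\{s\}\times\mathbb R^d$ with $|s|<1$. Let $N=\dim M$, and fix a linear function $\ell$ that is nonconstant on $M$. For a finite index set $I$ with $|I|\ge N$, let $x^I$ maximize $\ell$ over the points of $M$ that satisfy the constraints indexed by $I$. Write $[m]=\{1,\dots,m\}$.

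Almost surely, any $N$ of the forms $\ell,a_1,a_2,\dots$ are linearly independent on the direction space of $M$. The feasible set is then a nonempty polytope, and $\ell$ is constant on none of its edges. So $x^I$ is unique and is a vertex, at which at least $N$ constraints from $I$ are tight.

**Lemma 3.** *Let $m\ge N$, and let $f\ge0$ be a measurable function on $M$ that vanishes on $M\cap\{\pm\xi\}$. Then*
$$\mathbb E f(x^{[m]})=\binom mN\,\mathbb E\Big[f(x^{[N]})\big(1-V(x^{[N]})\big)^{m-N}\Big].$$

*Proof.* Any $N$ constraints are simultaneously tight at only finitely many points of $M$. A further, independent constraint is tight at a given point $x\ne\pm\xi$ with probability zero. So almost surely, if $x^{[m]}\ne\pm\xi$, exactly $N$ constraints are tight at $x^{[m]}$.

Deleting slack constraints does not change the optimum. Hence the tight constraints form the unique $N$-element set $I\subseteq[m]$ with $x^I=x^{[m]}$. For any $I$, the equality $x^I=x^{[m]}$ holds exactly when $x^I$ satisfies the remaining constraints. Therefore
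$$f(x^{[m]})=\sum_{I\subseteq[m],\,|I|=N}f(x^I)\,\mathbf 1\{x^I\text{ satisfies the constraints in }[m]\setminus I\}.$$
Take expectations, conditioning each term on $(a_i)_{i\in I}$. ∎

This already places $(\hat s,\hat r)$ near a circular arc.

**Lemma 4.** *In the setting of Theorem 1, $|\hat x|\le1$ w.h.p., and $\hat r-r_\alpha(\hat s)\to0$.*

*Proof.* Fix an integer $j$ of either sign, and let $n$ be large. Apply Lemma 3 with $M=\mathbb R^n$ twice: to $\mathbf 1\{r>0\}(1-V)^j$ with $m$ constraints, and to $\mathbf 1\{r>0\}$ with $m+j$ constraints. The same expectation appears on the right both times, so
$$\mathbb E\big[(1-V(\hat x))^j;\ \hat r>0\big]\ \le\ \binom mn\Big/\binom{m+j}n\ \longrightarrow\ (1-1/\alpha)^j .$$
For $j\ge1$ and $\varepsilon>0$, Markov's inequality with the exponents $j$ and $-j$ gives
$$\limsup_{n\to\infty}\ \mathbb P\Big(\hat r>0,\ \Big|\log\frac{1-V(\hat x)}{1-1/\alpha}\Big|>\varepsilon\Big)\le2e^{-j\varepsilon}.$$
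Since $j$ is arbitrary, this probability tends to zero.

Define $\hat\theta=\pi V(\hat x)$ if $\hat r>0$, and $\hat\theta=\beta$ otherwise. We have shown that $\hat\theta\to\beta$. The feasible points with $r=0$ form the segment $[-\xi,\xi]$, and $\rho>0$, so $\hat r=0$ forces $\hat x=\xi$. Thus $(\hat s,\hat r,\hat\theta)$ satisfies (1) in both cases.

W.h.p. $\hat\theta<\pi/2$, and then (1) gives $|\hat x|\le1$ and $\hat r=R(\hat s,\hat\theta)$. The lemma follows because $R$ is uniformly continuous near $[-1,1]\times\{\beta\}$. ∎

## 4. The exact law on a slice

The next lemma relates dimension $d$ to dimension $d-1$.

**Lemma 5.** *Let $K\subset\mathbb R^d$ be a convex polytope with $0$ in its interior. Let $X,Y$ be independent $N(0,I_d)$ vectors, and let $v(X)$ be the almost surely unique maximizer of $X\cdot w$ over $K$. Then*
$$\mathbb E\Big[\sqrt{1+|v(X)|^2}\ e^{-h_K(X)^2/2}\Big]=\mathbb E\,e^{-h_{K\cap Y^\perp}(X)^2/2}.$$

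*Proof.* Consider the polyhedral cone
$$D=\{(u,t)\in\mathbb R^d\times\mathbb R:\ t\ge h_K(u)\}.$$
Its nonzero points have $t>0$. Let $L$ be the plane spanned by two independent standard Gaussian vectors in $\mathbb R^{d+1}$. We compute $p=\mathbb P(L\cap D\ne\{0\})$ in two ways.

*By facets.* The cone $D$ has one facet for each vertex $v$ of $K$, namely
$$D_v=\{(u,v\cdot u):u\in C_v\},\qquad C_v=\{u:h_K(u)=v\cdot u\}.$$
Almost surely $L$ lies in no facet hyperplane, and it meets the faces of codimension at least 2 only at $0$. Then $L\cap D$ is either $\{0\}$ or a sector. In the second case $L\setminus\{0\}$ meets exactly two facets, one along each boundary ray of the sector.

By rotation invariance, $L$ meets the hyperplane spanned by $D_v$ in a uniformly random line through $0$. This line meets $D_v\setminus\{0\}$ with probability $2\gamma(D_v)$, where $\gamma$ is the standard Gaussian measure of that hyperplane. The map $u\mapsto(u,v\cdot u)$ has Jacobian $\sqrt{1+|v|^2}$, so
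$$p=\frac12\sum_v2\gamma(D_v)=\sum_v\int_{C_v}\sqrt{1+|v|^2}\ e^{-(v\cdot u)^2/2}\,\frac{e^{-|u|^2/2}}{(2\pi)^{d/2}}\,du .$$
This is the left side of the identity.

*By a choice of basis.* Write the spanning vectors as $(G_1,\eta_1)$ and $(G_2,\eta_2)$, and put
$$\eta=\sqrt{\eta_1^2+\eta_2^2},\qquad X=\frac{\eta_1G_1+\eta_2G_2}{\eta},\qquad Y=\frac{\eta_1G_2-\eta_2G_1}{\eta}.$$
Then $X,Y,\eta$ are independent, $X$ and $Y$ are standard Gaussian, and $\mathbb P(\eta\ge t)=e^{-t^2/2}$ for $t\ge0$.

The plane $L$ is spanned by $(X,\eta)$ and $(Y,0)$. So it meets $D\setminus\{0\}$ exactly when
$$\eta\ \ge\ \min_{b\in\mathbb R}h_K(X+bY)=h_{K\cap Y^\perp}(X),$$
where the equality is linear programming duality. Integrating over $\eta$ shows that $p$ also equals the right side. ∎

**Proof of Theorem 2.** Almost surely, $K$ is a polytope with $0$ in its interior. Put $T_i=R(s,\Theta_i)$, and let $T_{(k)}$ be the order statistics of $T_1,\dots,T_m$. By Section 2, the distribution function $F$ of $T_i$ is a homeomorphism from $[0,\infty)$ to $[0,1)$, and $V(s,w)=F(|w|)$.

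Fix $\lambda>0$ and put
$$\psi(t)=\mathbb E\,e^{-\lambda t^2X_1^2/2}=(1+\lambda t^2)^{-1/2}.$$
By uniqueness of Laplace transforms, it suffices to prove
$$\mathbb E\,e^{-\lambda h_K(X)^2/2}=\mathbb E\prod_{k=1}^d\psi(T_{(k)})\qquad\text{for all }m\ge d. \tag{5}$$

We use induction on $d$. For $d=0$, both sides equal 1. For $m\ge d\ge1$, write $v=v(X)$ and define measures $A_m,B_m$ on $[0,\infty)$ by their integrals against functions $\phi\ge0$:
$$A_m(\phi)=\mathbb E\Big[\phi(|v|)\sqrt{1+\lambda|v|^2}\ e^{-\lambda(X\cdot v)^2/2}\Big],\qquad B_m(\phi)=\mathbb E\Big[\phi(T_{(d)})\prod_{k<d}\psi(T_{(k)})\Big].$$
Equation (5) says that $A_m(\psi)=B_m(\psi)$. We show that $A_m=B_m$.

*The total masses agree.* Lemma 5, applied to $\sqrt\lambda\,K$, gives
$$A_m(1)=\mathbb E\,e^{-\lambda h_{K\cap Y^\perp}(X)^2/2}.$$
Given $Y$, the projections of the $a_i$ onto $\mathbb R\times Y^\perp$ and of $X$ onto $Y^\perp$ are independent standard Gaussian vectors in those spaces. So this expectation is the left side of (5) in dimension $d-1$. By induction,
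$$A_m(1)=B_m(1)\le1\qquad\text{for all }m\ge d. \tag{6}$$

*The measures depend on $m$ in the same way.* We have
$$A_m(\phi)=\binom md A_d\big(\phi\,(1-F)^{m-d}\big),\qquad B_m(\phi)=\binom md B_d\big(\phi\,(1-F)^{m-d}\big). \tag{7}$$
The first identity is Lemma 3 on the slice, applied conditionally on $X$. For the second, sum over the possible index sets of the $d$ smallest $T_i$. The other $m-d$ values must all exceed the largest of these.

By (6) and (7), the finite measures $A_d$ and $B_d$ give the same integral to $(1-F)^j$ for every integer $j\ge0$. A finite measure on $[0,1]$ is determined by its moments, so their images under $1-F$ coincide. Hence $A_d=B_d$, and (7) gives $A_m=B_m$ for all $m\ge d$. ∎

## 5. Proof of Theorem 1

Define
$$Z_n(s)=\max\{e\cdot w:(s,w)\in\mathcal P\},\qquad \Phi_n(s)=\rho s+\tau Z_n(s).$$
Both functions are concave on the interval where the slice is nonempty, and this interval contains $[-1,1]$. The point $\hat s$ maximizes $\Phi_n$, and $\Phi_n(\hat s)=c\cdot\hat x$.

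**Step 1: the limit on each slice.** For every $\phi$ that is continuous on $[0,\pi/2)$,
$$\frac1d\sum_{k=1}^dX_k^2\,\phi(\Theta_{(k)})\ \to\ \frac1\beta\int_0^\beta\phi(\theta)\,d\theta. \tag{8}$$
Indeed, $\pi d/m\to\beta<\pi/2$, and $\max_k|\Theta_{(k)}-\pi k/m|\to0$ by Glivenko–Cantelli. So we may replace $\Theta_{(k)}$ by $\pi k/m$. The resulting average has variance $O(1/d)$, and its mean is a Riemann sum converging to the right side.

Fix $|s|<1$. Theorem 2, (8) and (4) give $h_K(X)^2/d\to g_\alpha(s)$. By rotation invariance $h_K(X)/|X|$ has the law of $Z_n(s)$, and $|X|^2/d\to1$. Therefore
$$Z_n(s)\to\sqrt{g_\alpha(s)},\qquad\Phi_n(s)\to\Phi(s)\qquad(|s|<1). \tag{9}$$

**Step 2: the maximizer is unique.** The function $\sqrt{g_\alpha}$ is even and continuous on $[-1,1]$, and it is concave by (9). By (4), it vanishes at $\pm1$ and is positive on $(-1,1)$. Its explicit formula then shows that it is real analytic on $(-1,1)$. If it were affine on a subinterval, it would be affine throughout, and hence zero. So it is strictly concave.

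Thus $\Phi$ is strictly concave if $\tau>0$, and $\Phi(s)=s$ if $\tau=0$. In both cases $\Phi$ has a unique maximizer $s^*$ on $[-1,1]$ and is strictly monotone on each side of it. Since $\Phi(|s|)\ge\Phi(s)$, we have $s^*\ge0$.

**Step 3: convergence.** Let $-1<t<u<s^*$. By (9), w.h.p. $\Phi_n(t)<\Phi_n(u)$, and concavity then forces $\hat s>t$. If $s^*<1$, the same argument bounds $\hat s$ from above. If $s^*=1$, Lemma 4 gives $\hat s\le1$ w.h.p. Hence $\hat s\to s^*$.

Lemma 4 now gives $\hat r\to r^*$, and so
$$\mathrm{NMSE}_n=(1-|\hat s|)^2+\hat r^2\to(1-s^*)^2+(r^*)^2.$$

For the optimal value, keep $t<u<s^*$ as above. W.h.p. $\hat s>u$, and then optimality and concavity give
$$\Phi_n(u)\ \le\ \Phi_n(\hat s)\ \le\ \Phi_n(u)+(\hat s-u)\,\frac{\Phi_n(u)-\Phi_n(t)}{u-t}.$$
Let $n\to\infty$, and then let $u\uparrow s^*$ with $t$ fixed. This proves $c\cdot\hat x\to\Phi(s^*)$.

**Step 4: the threshold.** Since $r_\alpha(1)=0$, the limiting error vanishes exactly when $s^*=1$. By concavity, this holds exactly when the left derivative of $\Phi$ at 1 is nonnegative.

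By (3), $R(s,\theta)/(1-s)\to\tan\theta$ as $s\uparrow1$, uniformly on $[0,\beta]$. So (4) gives
$$\lim_{s\uparrow1}\frac{g_\alpha(s)}{(1-s)^2}=\frac1\beta\int_0^\beta\tan^2\theta\,d\theta=\frac{\tan\beta}\beta-1=:\kappa^2,\qquad\kappa>0.$$
The left derivative is therefore $\rho-\tau\kappa$. Finally,
$$\rho\ge\tau\kappa\iff\rho^2\ge\frac{\kappa^2}{1+\kappa^2}=1-\frac\beta{\tan\beta}=\rho_c(\alpha)^2.$$
This proves Theorem 1, including the critical case $\rho=\rho_c(\alpha)$. ∎

## 6. Exact recovery above the threshold

In [1], recovery means $\mathrm{NMSE}_n\to0$. Because Theorem 2 is exact, we may let the slice depend on $n$, which gives a stronger conclusion.

**Corollary 6.** *In the setting of Theorem 1, if $\rho>\rho_c(\alpha)$, then $\mathbb P(\hat x=\xi)\to1$.*

*Proof.* Choose a deterministic $s_n\in(0,1)$ so close to 1 that $\mathbb P(s_n<\hat s<1)\le1/n$. By (3), $R(s_n,\theta)\le(1-s_n)\tan\theta$ for $\theta<\pi/2$. As in Step 1, Theorem 2 and (8) with $\phi=\tan^2$ show that, for each $\varepsilon>0$,
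$$Z_n(s_n)\le(1-s_n)(\kappa+\varepsilon)\qquad\text{w.h.p.}$$
Since $\rho>\tau\kappa$, it follows that w.h.p. $\Phi_n(s_n)<\rho\le\Phi_n(1)$. Concavity then gives $\hat s>s_n$. By the choice of $s_n$, w.h.p. $\hat s\ge1$. Lemma 4 gives $|\hat x|\le1$ w.h.p., and the two inequalities force $\hat x=\xi$. ∎
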